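# Analytical design of globally regulating PID controllers for a family of Lorenz-like multi-wing attractors

Claude

*Autonomous unpublished manuscript*

**Abstract:**
Multi-wing chaotic systems combine quadratic growth with discontinuous nonlinearities. Das, Acharya and Pan tuned Proportional-Integral-Derivative (PID) controllers for four such systems by simulation and left guaranteed stabilization open. This paper decides, for all four, whether such a guarantee is possible. For the Lu, Chen and Rucklidge systems with any number of wings, a globally regulating PID controller exists if and only if the set-point is not a switching threshold of the nonlinearity. The gains are explicit and every solution converges exponentially. The Integral of Time multiplied Absolute Error (ITAE) can also be made arbitrarily small. For the Sprott-1 system, no linear time-invariant output feedback controller of any order regulates the output globally to a nonzero set-point. An explicit local test shows which PID gains stabilize its equilibria. The published Rucklidge gains are proved to be globally regulating, whereas the published Sprott-1 gains leave every equilibrium unstable.

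## 1. Introduction

Chaos control seeks to replace irregular oscillation by a prescribed motion. The classical methods of Ott, Grebogi and Yorke [1] and of Pyragas [2] stabilize orbits that are already present in the attractor. In engineering practice one often wants instead to hold a measured variable at an arbitrary constant value, and the usual tool for this is the PID controller.

The multi-wing attractors of Yu *et al.* [3] are a demanding test for such a controller. Das, Acharya and Pan [4] placed a PID loop on the second state of four multi-wing systems and tuned it with a genetic algorithm. They reported chaos suppression from several initial conditions, pointed out that simulation gives no guarantee, and posed analytical stabilization as an open problem.

The available theory does not answer this question. Analytical designs for smooth Lorenz-like systems use state PI feedback [5] or feedback linearization [6]. Universal integral control of smooth minimum-phase plants gives regional or semiglobal regulation [7], and low-gain PI theory requires a stable plant [8]. The closest global results are due to Zhao and Guo [9] and to Zhao, Zhu and Guo [10]. The former treat globally Lipschitz second-order plants and show that superlinear growth or third-order dynamics can defeat every PID controller. The latter find the exact gain region for $C^1$ second-order plants with one-sided derivative bounds. Multi-wing plants are of third order and discontinuous. Their effective stiffness is an unmeasured state that can take any real value.

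The purpose of this study is to settle global PID regulation for these plants, with the sensor, actuator and control law of [4]. The proof uses the classical view of a Lorenz-like system as an oscillator with variable stiffness [11]. The Lyapunov function divides the kinetic energy by that stiffness, a device due to Sonin [12, §7.31], and adds a logarithmic term of the Volterra type.

## 2. Models of the multi-wing Lorenz family

All four systems use the multi-segment quadratic function

$$f(q)=F_0q^2-s(q),\qquad s(q)=\sum_{i=1}^N F_i\left[1+\tfrac12\operatorname{sgn}(q-E_i)-\tfrac12\operatorname{sgn}(q+E_i)\right],\tag{1}$$

where all $F_i>0$ and $0<E_1<\dots<E_N$. Thus $f$ drops by $F_i$ as $|q|$ increases through $E_i$.

Solutions are understood in the sense of Filippov [13]. They are absolutely continuous, and $f(q(t))$ is replaced by a value $\varphi(t)$ between the one-sided limits of $f$ at $q(t)$. Such solutions exist locally and can be continued while they remain bounded. Differential relations below hold almost everywhere, and uniqueness is not assumed. The numerical parameters are those of [4].

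### 2.1. Multi-wing Lu and Chen systems

$$\dot x=a(y-x),\qquad \dot y=dx+cy-xz/P+u,\qquad \dot z=f(x)-bz.\tag{2}$$

Here $a,b,P>0$. Put $q=x$, $\alpha=ad$ and $\gamma=a/P$. Both systems have $P=0.05$, $F_0=100$ and $(E_i)=(0.3,0.45,0.6,0.75)$.

- The Lu system has $(a,b,c,d)=(36,3,20,0)$ and $(F_i)=(10,12,16.67,18.18)$.
- The Chen system has $(a,b,c,d)=(35,3,28,-7)$ and $(F_i)=(12,12,16.67,18.75)$.

### 2.2. Multi-wing Rucklidge system

$$\dot x=-ax+\alpha y-\gamma yz,\qquad \dot y=x+u,\qquad \dot z=f(y)-bz.\tag{3}$$

Here $a,b,\gamma>0$. Put $q=y$ and $c=0$. The parameters are $(a,b,\alpha,\gamma)=(2,1,7.7,2)$, $F_0=4$, $(F_i)=(9.23,12,18.18)$ and $(E_i)=(1.5,2.25,3)$.

### 2.3. Multi-wing Sprott-1 system

$$\dot x=yz,\qquad \dot y=x-y+u,\qquad \dot z=1-f(x).\tag{4}$$

Put $c=-1$. The parameters are $F_0=1$, $(F_i)=(5,5,6.67,8.89)$ and $(E_i)=(2,3,4,5)$.

## 3. Guaranteed PID control of chaotic oscillations in multi-wing attractors

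For a constant set-point $r$, the controller and the ITAE index are

$$u=K_pe+w+K_d\dot e,\qquad \dot w=K_ie,\qquad e=r-y,\qquad J_T=\int_0^T t|e|\,dt.\tag{5}$$

Write $m=1+K_d$ and $K=K_p-c$. Unless stated otherwise, $m>0$ and $K_i>0$.

In each plant $\dot y=h+cy+u$, where $h=dx-xz/P$ in (2) and $h=x$ in (3) and (4). Hence $\eta=y-r$ satisfies

$$m\dot\eta=h-K\eta+cr+w,\qquad m\ddot\eta+K\dot\eta+K_i\eta=\dot h.\tag{6}$$

The controller is called *globally regulating* if all solutions, from all initial values of $(x,y,z,w)$, exist for $t\ge0$ and converge to one Lyapunov stable equilibrium with $y=r$.

The design for (2) and (3) uses only the following bounds, required for all $q$:

$$f(q)\ge f_-,\qquad -L|q-r|\le f(q)-f(r)\le L|q-r|+F_0(q-r)^2.\tag{7}$$

If $|r|\notin\{E_1,\dots,E_N\}$, the function (1) satisfies (7) with $f_-=\inf f$ and

$$L=2F_0|r|+\frac{\sum_{i\ge1}F_i}{\min_i\big||r|-E_i\big|}.$$

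Define

$$\begin{aligned}
M_1&=K-\frac{am}{2}+\frac2a\left(\frac{2K-am}{2K+am}K_i+\frac{\gamma f_-}{b}-\alpha\right),\\
M_2&=K+\frac{(a-b)m}{2}-\frac{\gamma F_0r^2}{ab},\qquad
\ell=\frac{\gamma|r|L}{ab},\qquad z^*=\frac{f(r)}b .
\end{aligned}$$

Note that $M_2>0$ implies $2K+am>0$.

**Theorem 1.** *Consider (2) or (3) under the controller (5).*

*(a) Let $f$ be any measurable function satisfying (7). If*

$$M_2>0,\qquad M_1>0,\qquad M_1M_2>\ell^2,\tag{8}$$

*then the controller is globally regulating. The equilibrium is locally exponentially stable, and every solution converges to it exponentially.*

*(b) Let $f$ be given by (1). A globally regulating controller (5) exists if and only if $|r|\notin\{E_1,\dots,E_N\}$.*

In particular, (8) holds for **every** $K_i>0$ as soon as

$$K_p>c+\ell+\max\left\{\frac{am}2+\frac2a\max\Big(0,\alpha-\frac{\gamma f_-}b\Big),\ \frac{(b-a)m}2+\frac{\gamma F_0r^2}{ab}\right\}.\tag{9}$$

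Indeed, the term containing $K_i$ is then nonnegative, and both $M_1$ and $M_2$ exceed $\ell$.

The next result concerns the size of these gains and the attainable ITAE.

**Proposition 2.** *Consider (2) or (3) under (7), with $m$ fixed.*

*(a) Suppose $f_-<f(r)$ and $K_p<c+\ell-(\gamma z^*-\alpha)/a$. Then some function satisfying (7), with the same value at $r$, makes the equilibrium unstable for all small $K_i>0$. Thus, for the class (7), the threshold (9) is optimal up to an additive constant independent of $L$.*

*(b) Fix the initial state and take $K=2m\vartheta$, $K_i=m\vartheta^2$. For large $\vartheta$ the controller is globally regulating and $J_\infty=O(\vartheta^{-2})$. The infimum of the ITAE over globally regulating controllers is therefore zero.*

Table 1 collects the consequences for the unit set-point. They are derived in the subsections that follow.

Table 1: Guarantees for $r=1$

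| System | Globally regulating PI gains | Gains $(K_p,K_i,K_d)$ of [4] | Status of the gains of [4] |
|---|---|---|---|
| Lu | $K_p\ge1740$, $K_i>0$ | (3.156, 27.562, 1.449) | not decided here |
| Chen | $K_p\ge1755$, $K_i>0$ | (3.305, 21.274, 1.591) | not decided here |
| Rucklidge | $K_p\ge20$, $K_i>0$ | (19.435, 30.097, 0.237) | globally regulating |
| Sprott-1 | none exist | (0.272, 0.433, 0.393) | every equilibrium unstable |

### 3.1. PID control of the multi-wing Lu system

With $p=q-1$,

$$f(q)-f(1)=200p+100p^2+s(1)-s(q).$$

The difference $s(1)-s(q)$ lies in $[0,60]$ and vanishes unless $p\le-1/4$. Hence (7) holds with $L=200$ and $f_-=-2.67$, so $\ell=4000/3$.

For $K_d=0$ and $K_p\ge1740$, one has $M_1\ge K_p-73.6$ and $M_2>K_p-670.2$. Their product exceeds $1.78\times10^6>\ell^2$.

### 3.2. PID control of the multi-wing Chen system

The same argument gives $L=200$, $f_-=-4.67$ and $\ell=4000/3$. For $K_d=0$ and $K_p\ge1755$, one has $M_1>K_p-93.8$ and $M_2>K_p-678.7$. The product again exceeds $1.78\times10^6$.

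### 3.3. PID control of the multi-wing Rucklidge system

Here $f_-=-3.41$ and $f(q)-f(1)\le8p+4p^2$. The lower bound on $f(q)-f(1)$ is checked on three ranges:

- For $|q|<1.5$ it is at least $-8|p|$.
- For $1.5\le|q|<2.25$ it is at least $-4.23$, while $|p|\ge0.5$.
- For $|q|\ge2.25$ it is at least $-7.41$, while $|p|\ge1.25$.

So one may take $L=\ell=8.46$, with $\ell^2<72$. For $K_d=0$ and $K_p\ge20$,

$$M_1M_2\ge(K_p-15.52)(K_p-3.5)>73.$$

The gains of [4] give $M_1>30$ and $M_2>16$, so they also satisfy (8).

### 3.4. PID control of the multi-wing Sprott-1 system

For this plant the obstruction is not specific to PID control. Call a finite-dimensional controller with inputs $y$ and $r$ *linear* if, together with the second equation of (4), it can be written as

$$\dot\chi=\mathsf A\chi+\mathsf Bx+\mathsf B_0r,\qquad y=\mathsf C\chi,\tag{10}$$

where $\chi$ consists of $y$ and the controller states. This covers every proper linear time-invariant controller, and every PID controller with $K_d\ne-1$, whatever the signs of its gains.

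**Theorem 3.** *Let $r\ne0$. Under any linear controller, (4) has a solution that either escapes in finite time or fails to satisfy $y(t)\to r$. For PID gains with $m,K,K_i>0$, this happens for every $(x(0),y(0),w(0))$ once $z(0)$ is sufficiently negative.*

Local regulation is still possible. Let $r>0$. The closed-loop equilibria have $y=r$, $z=0$, and either $x=\pm E_i$ or $x=\pm x_*$, where $x_*>0$ and $x_*^2\in\{1,6,11,17.67,26.56\}$. For $j=1,2$ put

$$\omega=\sqrt{2rx_*},\qquad B_j=mj\omega-\frac{K_i}{j\omega},\qquad D_j=K^2+B_j^2,$$

$$\tau=\frac{2\omega B_1(B_2^2-B_1^2)}{K_iD_1},\qquad \Lambda=\frac{2\tau-3}{2x_*}+\frac{6K(\tau-1)}{rD_1}.\tag{11}$$

**Theorem 4.** *Consider (4) and (5) with $r,m,K,K_i>0$.*

*(a) The equilibrium at $x_*$ is unstable if $\Lambda>0$ and asymptotically stable if $\Lambda<0$. In the stable case, nearby solutions outside the invariant plane $\{x=x_*,z=0\}$ approach it at the exact order $t^{-1/2}$, and $J_T$ grows at the exact order $T^{3/2}$.*

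*(b) The equilibria at $-x_*$ and $\pm E_i$ are unstable.*

For $r=1$, the gains of [4] give $\omega\ge\sqrt2$, $B_1>1.66>K$ and $B_2>2B_1$. Hence $\tau>3\omega B_1/K_i>16$, and $\Lambda>0$ for all five values of $x_*$. Under the control law (5), these gains therefore admit no stable equilibrium, contrary to the interpretation of the simulations in [4].

On the other hand, $(K_p,K_i,K_d)=(9,11,0)$ gives $-K<B_1<0$ and $\omega|B_1|<K_i$ for each $x_*$. Then $\tau<2B_1^2/D_1<1$, so all five equilibria $x_*$ are asymptotically stable.

## 4. Proofs of robustness and of its failure for different initial conditions

Throughout, $C$ denotes a positive constant that may change from line to line.

### 4.1. A common form for the Lu, Chen and Rucklidge systems

Put $p=q-r$ and $w^*=r(\gamma z^*-\alpha)/a-cr$. Define

$$\xi=-\frac{w-w^*}{K_i}-\frac pa\quad\text{for (2)},\qquad \xi=-\frac{w-w^*}{K_i}\quad\text{for (3)}.$$

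For (2), substitute $\eta=p+\dot p/a$ in the first equation of (6) and multiply by $a$. For (3), where $\eta=p$, apply $d/dt+a$ to that equation. In both cases $\dot\xi=p$ and

$$m\ddot p+(K+am)\dot p+(aK+K_i+\gamma z-\alpha)p+aK_i\xi=-\gamma r(z-z^*).\tag{12}$$

Now assume (8), and set

$$\delta=\frac Km+\frac a2,\qquad \mu=\frac{aK_i}{m\delta},\qquad g=\frac\gamma m,$$

$$\sigma=\dot p+\frac a2p+\mu\xi,\qquad R=\frac{aK+K_i+\gamma z-\alpha}{m}-\frac{a\delta}2-\mu .$$

Let $R^*$ and $R_0$ be the values of $R$ at $z=z^*$ and $z=f_-/b$, and write $\rho=R-R^*$. Then $(\xi,p,\sigma,\rho)$ are global affine coordinates, in which the closed loop reads

$$\begin{aligned}
\dot\xi&=p,& \dot p&=\sigma-\tfrac a2p-\mu\xi,\\
\dot\sigma&=-\delta\sigma-Rp-r\rho,\qquad& \dot\rho&=-b\rho+g(\varphi-f(r)).
\end{aligned}\tag{13}$$

Condition (8) gives

$$R^*\ge R_0=\frac{aM_1}{2m}>0,\qquad \delta_1:=\delta-\frac b2>0,\qquad \mu>0.$$

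The bounds in (7) are continuous in $q$, so they also hold for the Filippov value $\varphi$. In particular,

$$\dot R\ge-b(R-R_0).\tag{14}$$

The stiffness $R$ may thus rise arbitrarily fast, but it can fall only at a bounded relative rate. This is why the weight $1/R$ is effective below.

### 4.2. Proof of Theorem 1

*Step 1: no finite escape.* By (14),

$$R(t)\ge R_0+(R(0)-R_0)e^{-bt}.\tag{15}$$

Choose $n>0$ so that $\hat R=R+n\ge1$ along the solution. Then $-\dot{\hat R}/\hat R\le b$ and $\dot\sigma=-\delta\sigma-\hat Rq+nq+rR^*$.

Let $W=\frac12(q^2+\xi^2+\sigma^2/\hat R)$. The terms $\pm q\sigma$ cancel in its derivative, leaving

$$\dot W\le-q\left(\tfrac a2p+\mu\xi\right)+\xi p+\frac{\sigma(nq+rR^*)}{\hat R}\le C(1+W).$$

So $q$ and $\xi$ are bounded on bounded time intervals. The last equation of (13) then bounds $R$, and $W$ bounds $\sigma$. Every solution therefore exists for all $t\ge0$.

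*Step 2: a Lyapunov function.* Let $0<R_1<R_0$. By (15), the half-space $\{R\ge R_1\}$ is forward invariant and every solution enters it. It contains the equilibrium in its interior. On this half-space define, for $\varepsilon>0$,

$$V=\frac{p^2+\mu\xi^2}{2}+\frac{\sigma^2}{2R}+\varepsilon\left(R-R^*-R^*\ln\frac R{R^*}\right).$$

This function is positive definite. Its sublevel sets are compact, since the last term bounds $R$ and the others then bound $\xi,p,\sigma$. Along (13),

$$\dot V=-\frac a2p^2-\left(\delta+\frac{\dot R}{2R}\right)\frac{\sigma^2}R-\frac{r\sigma\rho}R-\frac{\varepsilon b\rho^2}R+\varepsilon g\frac{\rho(\varphi-f(r))}R .$$

By (14), $\delta+\dot R/(2R)\ge\delta_1$. Moreover,

$$\frac{\rho(\varphi-f(r))}{R}\le\frac{L|p||\rho|}{R}+F_0p^2 .$$

For $\rho\ge0$ this follows from the upper bound in (7) and $\rho/R<1$. For $\rho<0$ it follows from the lower bound.

Put $\kappa=a/2-\varepsilon gF_0$. If $\kappa>0$, then $R\ge R_1$ gives

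$$\dot V\le-\frac1R\left[\kappa R_1p^2-\varepsilon gL|p||\rho|+\varepsilon b\rho^2-|r||\rho||\sigma|+\delta_1\sigma^2\right].$$

Completing squares in $|p|$ and $|\sigma|$ shows that the bracket is positive definite when

$$\varepsilon b>\frac{r^2}{4\delta_1}+\frac{\varepsilon^2g^2L^2}{4\kappa R_1}.\tag{16}$$

If $r=0$, any small $\varepsilon$ works. Otherwise take $\varepsilon=r^2/(2b\delta_1)$. Then $\kappa=aM_2/(2m\delta_1)>0$, and (16) reduces to

$$\frac{R_1}{R_0}M_1M_2>\ell^2 .$$

By (8), this holds for $R_1$ close enough to $R_0$.

*Step 3: exponential convergence.* Each sublevel set of $V$ in the half-space is compact and forward invariant. On it, $V$ is comparable to $\xi^2+p^2+\sigma^2+\rho^2$, and

$$\dot V\le-C^{-1}(p^2+\sigma^2+\rho^2).$$

Also,

$$\frac d{dt}(\xi p)=p^2+\xi\sigma-\frac a2\xi p-\mu\xi^2\le-\frac\mu2\xi^2+C(p^2+\sigma^2).$$

For small $\varepsilon_1>0$, the function $\tilde V=V+\varepsilon_1\xi p$ is therefore comparable to $V$ and satisfies $\dot{\tilde V}\le-C^{-1}\tilde V$ on that set. This proves (a), and with (9) the existence claim in (b).

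*Step 4: set-points on a threshold.* By symmetry, let $r=E_i$. Differentiating (12), which does not depend on (8), gives

$$m\dddot p+(K+am)\ddot p+(aK+K_i+\gamma z-\alpha)\dot p+aK_ip=-\gamma q(\varphi-bz).\tag{17}$$

Since (12) can be solved for $\xi$, the variables $(p,\dot p,\ddot p,z)$ are coordinates. An equilibrium has the form $(0,0,0,\bar z)$. As $f(E_i+)<f(E_i-)$, either $f(E_i+)<b\bar z$ or $f(E_i-)>b\bar z$.

In the first case, (17) bounds $\dddot p$ below by a positive constant at all points with $p>0$ in a fixed neighbourhood of the equilibrium. A solution starting with arbitrarily small positive $p,\dot p,\ddot p$ keeps these signs and leaves the neighbourhood. The second case is the same with all signs reversed. Hence no equilibrium is stable. ∎

### 4.3. Proof of Proposition 2

(a) Use the function $\max\{f_-,\,f(r)-L\operatorname{sgn}(r)(q-r)\}$. By (12), the characteristic polynomial at the equilibrium is

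$$\left[m\lambda^3+(K+am)\lambda^2+(aK+K_i+\gamma z^*-\alpha)\lambda+aK_i\right](\lambda+b)-\gamma|r|L\lambda .$$

Its coefficient of $\lambda$ is $b(aK+\gamma z^*-\alpha-a\ell)+(a+b)K_i$, which is negative for small $K_i$. Some root then has positive real part.

(b) Global regulation for large $\vartheta$ follows from (9). Fix $0<\nu<\min(a,b)$ and put $B=2|\eta(0)|+1$. Suppose that $|\eta|\le Be^{-\nu t}$ on $[0,t_1]$.

The equations for $x$ and $z$ are two stable first-order equations in cascade, driven by $\eta$. Solve them in turn, starting with $x$ in (2) and with $z$ in (3), and use (7). This bounds their deviations from equilibrium and their derivatives by $Ce^{-\nu t}$. Hence $|\dot h|\le Ce^{-\nu t}$, with $C$ independent of $\vartheta$ and $t_1$.

By (6), $\dot\eta(0)=-2\vartheta\eta(0)+O(1)$ and $(d/dt+\vartheta)^2\eta=\dot h/m$. Variation of constants gives

$$|\eta(t)|\le\big(|\eta(0)|(1+\vartheta t)+Ct\big)e^{-\vartheta t}+\frac{Ce^{-\nu t}}{(\vartheta-\nu)^2}.$$

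Since $(1+\vartheta t)e^{-\vartheta t/2}\le2$, the right side is strictly below $Be^{-\nu t}$ for large $\vartheta$. By continuity the estimate holds for all $t$. Multiplying by $t$ and integrating gives $J_\infty=O(\vartheta^{-2})$. ∎

### 4.4. Proof of Theorem 3

*Step 1: form of the output.* Suppose that all solutions are global and satisfy $y\to r$. The sets $\{x=\pm1,z=0\}$ are invariant, and $\chi(0)$ is arbitrary on them.

Subtracting two solutions in the same set shows that $\mathsf Ce^{\mathsf At}\to0$, necessarily at an exponential rate. Subtracting solutions in different sets shows that $k(t)=\mathsf Ce^{\mathsf At}\mathsf B$ has zero integral over $[0,\infty)$. Averaging them shows that the response of (10) to $x\equiv0$ tends to $r$. Consequently every solution satisfies

$$y=r+y_0+k*x,\qquad |y_0(t)|+|k(t)|+\left|\int_0^tk\right|\le Ce^{-\nu t},\tag{18}$$

for some $\nu>0$, with $C$ independent of $z(0)$.

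For PID gains with $m,K,K_i>0$, (18) follows directly from (6), because the transfer function from $x$ to $\eta$ is

$$G(\lambda)=\frac{\lambda}{m\lambda^2+K\lambda+K_i}.$$

It remains to show that (18) excludes regulation when $z(0)$ is very negative.

*Step 2: $z$ cannot return.* With $C_0=1+\sum_{i\ge1}F_i$, one has $\dot z\le C_0-x^2$. Let $T\ge1$ and $Z>0$ be chosen below, and take $z(0)<-Z-C_0T$. Suppose that $z$ first reaches $-Z$ at time $t_1$. Then $t_1>T$. Since $z(t)\le z(t_1)$ for $t\le t_1$,

$$\int_t^{t_1}x^2\le C_0(t_1-t)\qquad(0\le t\le t_1).\tag{19}$$

On $I=[t_1-T,t_1]$ one has $|z+Z|\le C_0T$. For $t\in I$, apply the Cauchy–Schwarz inequality on unit intervals and use (19):

$$\int_0^te^{-\nu(t-t')}|x(t')|\,dt'\le\sum_{j\ge0}e^{-\nu j}\sqrt{C_0(T+j+1)}\le C\sqrt T.$$

By (18), both $|y(t)|$ and $\left|\int_0^t(y-r)\right|$ are at most $C\sqrt T$ on $I$. The constant is independent of $T$ and $Z$.

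By (19), there are times $t_2$ and $t_3$, in the first and last thirds of $I$, at which $x^2\le3C_0$. Integrating $\dot x=-Zy+(z+Z)y$ between them gives

$$2\sqrt{3C_0}\ge|x(t_3)-x(t_2)|\ge Z\left(\frac{|r|T}3-C\sqrt T\right)-CT^{5/2}.$$

Choose $T$ so that the bracket is at least one, and then $Z$ so large that this inequality fails. With these choices, $z<-Z$ throughout the life of the solution.

*Step 3: regulation would force blow-up.* Suppose that this solution is global and $y\to r$. Put $X=-x\operatorname{sgn}r$ and $Y=-z>Z$. Eventually $\dot X\ge|r|Y/2$, so $X\to\infty$, and eventually $\dot Y\ge X^2/2$. The weighted arithmetic–geometric mean inequality gives

$$\frac d{dt}(XY)\ge\frac{|r|Y^2+X^3}2\ge C^{-1}(XY)^{6/5}.$$

Thus $XY$ blows up in finite time, a contradiction. ∎

### 4.5. Proof of Theorem 4

Near an equilibrium with first coordinate $\bar x$, put $X=x-\bar x$ and $\psi(X)=f(\bar x+X)-1$. Use $(X,z,\eta,\dot\eta)$ as coordinates. Both parts rest on the identity

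$$H=\frac{yz^2}2+\int_0^X\psi,\qquad \dot H=\frac{\dot\eta z^2}2.\tag{20}$$

(a) At $\bar x=x_*$ the closed loop is

$$\dot X=(r+\eta)z,\qquad \dot z=-2x_*X-X^2,\qquad m\ddot\eta+K\dot\eta+K_i\eta=\dot X.$$

Its eigenvalues are $\pm i\omega$ and two with negative real part. By the centre manifold theorem [14], the equilibrium has the stability type of the flow on a two-dimensional invariant manifold. In the stable case, each nearby solution approaches a solution on that manifold exponentially. In a normal form coordinate [15], the reduced flow is

$$\dot\zeta=i\omega\zeta+\beta\zeta|\zeta|^2+O(|\zeta|^4).$$

Put $G_j=G(ij\omega)=1/(K+iB_j)$. Up to $O(|\zeta|^3)$,

$$\begin{aligned}
X&=2\operatorname{Re}(\zeta+X_2\zeta^2)+X_0|\zeta|^2,\\
z&=2\operatorname{Re}\left(\tfrac{i\omega}r\zeta+z_2\zeta^2\right)+z_0|\zeta|^2,\\
\eta&=2\operatorname{Re}(G_1\zeta+G_2X_2\zeta^2),\\
\dot\eta&=2\operatorname{Re}(i\omega G_1\zeta+2i\omega G_2X_2\zeta^2).
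\end{aligned}$$

Matching quadratic terms gives

$$2i\omega X_2=rz_2+\frac{i\omega G_1}r,\qquad 2i\omega z_2=-2x_*X_2-1,\qquad z_0=-\frac{2\omega}{r^2}\operatorname{Im}G_1 .$$

Hence

$$X_2=\frac13\left(\frac1{2x_*}+\frac{2G_1}r\right),\qquad z_2=\frac{i\omega}{3r}\left(\frac1{x_*}+\frac{G_1}r\right).$$

Now average (20) over $\arg\zeta$ and compare coefficients of $|\zeta|^4$. On the left, $H=4x_*|\zeta|^2+O(|\zeta|^3)$, and differentiation along the rotation $i\omega\zeta$ has zero average. Therefore

$$\begin{aligned}
16x_*\operatorname{Re}\beta&=\frac{4\omega^3}{r^2}\operatorname{Im}(G_2X_2)-\frac{4\omega^2}r\operatorname{Re}(\bar G_1z_2)+\frac{4\omega^2}rz_0\operatorname{Re}G_1\\
&=\frac{4\omega^3}{3r^2}\left[\frac{\operatorname{Im}(G_2-2G_1)}{2x_*}+\frac{\operatorname{Im}(2G_1G_2-3G_1^2)}r\right]\\
&=\frac{4\omega^3}{3r^2}\left[\frac1{2x_*}\left(\frac{2B_1}{D_1}-\frac{B_2}{D_2}\right)+\frac{2K}{rD_1}\left(\frac{3B_1}{D_1}-\frac{B_1+B_2}{D_2}\right)\right].
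\end{aligned}$$

Using $B_2=2B_1+3K_i/(2\omega)$ and (11), this simplifies to

$$\operatorname{Re}\beta=\frac{K_i\Lambda}{12rD_2}.$$

The stability claims follow from $\frac d{dt}|\zeta|^2=2\operatorname{Re}\beta\,|\zeta|^4+O(|\zeta|^5)$.

If $\Lambda<0$, every small nonzero $\zeta$ decays at the exact order $t^{-1/2}$. The solutions that correspond to $\zeta\equiv0$ form the strong stable manifold, which is the plane $X=z=0$. Finally, $G_1\ne0$ and the angular velocity of $\zeta$ tends to $\omega$. The mean of $|\eta|$ over one revolution therefore also has order $t^{-1/2}$, which gives the growth of $J_T$.

(b) At $-x_*$ the linearization has the positive eigenvalue $\omega$. At $+E_i$ one has $\psi(0+)<0$, so solutions with small $X,z>0$ leave a fixed neighbourhood.

At $-E_i$, write $\psi(0+)=\psi_+$ and $\psi(0-)=-\psi_-$. The four pairs $(\psi_-,\psi_+)$ are $(2,3)$, $(2,3)$, $(1.67,5)$ and $(1.56,7.33)$. Thus $0<\psi_-<\psi_+$, and $H$ is comparable to $z^2+|X|$. Set

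$$Q=y^{-1/3}H-\tfrac13y^{-4/3}\dot\eta Xz .$$

Since $\frac d{dt}(Xz)=\frac32yz^2-H+O(X^2)$, equations (6) and (20) give

$$\dot Q=-\frac{y^{-1/3}}{3m}Xz^2+O\big((|\eta|+|\dot\eta|)H^{3/2}\big).\tag{21}$$

Start with $X=\eta=\dot\eta=0$ and small $z>0$, and suppose that the solution stays in a small neighbourhood of the equilibrium. As $G(\lambda)$ and $\lambda G(\lambda)$ are stable and proper,

$$|\eta(t)|+|\dot\eta(t)|\le C\sup_{[0,t]}H.$$

Consider a revolution beginning at $X=0$, $z=Z>0$. Assume that $H$ has never exceeded twice its current value, which is true for the first revolution. While $H$ stays within a factor two of that value, $\eta,\dot\eta=O(Z^2)$ and $\dot H=O(Z^4)$. The revolution lasts $O(Z)$, because $|\dot z|$ is bounded below. Hence $H=rZ^2/2+O(Z^4)$ throughout it.

On the side $\pm X>0$ it follows that

$$\dot z=\mp\psi_\pm+O(Z^2),\qquad X=\pm\frac{r(Z^2-z^2)}{2\psi_\pm}+O(Z^4).$$

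Integrating (21) over the revolution gives

$$\Delta Q=\frac{2r^{2/3}}{45m}\left(\psi_-^{-2}-\psi_+^{-2}\right)Z^5+O(Z^6)\ge C^{-1}Z^5 .$$

At $X=0$ one has $Q=y^{-1/3}H$, with $y$ close to $r$. So the assumption on $H$ carries over to the next revolution, and $Z$ stays bounded away from zero. Thus $Q$ gains a fixed positive amount in every revolution, contradicting boundedness. ∎

## 5. Discussion

The four systems fall into two groups. In the Lu, Chen and Rucklidge systems, a large excursion raises the stiffness $R$, and the Lyapunov function tolerates any rate of increase. In the Sprott-1 system, the internal dynamics at $y=r$ is the undamped oscillator $\ddot x=r(1-f(x))$. No linear output feedback controller can bring back all the solutions that escape from its potential wells.

The advances over earlier work are as follows.

- The finitely many initial conditions tested in [4] are replaced by a proof for all initial conditions and all Filippov solutions, with any number of wings.
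- The gains do not depend on the initial state, unlike semiglobal designs. No cancellation of nonlinear terms or additional sensor is needed.
- The guarantee covers discontinuous third-order plants with superlinear unmeasured dynamics, which lie outside [9, 10]. One controller serves every nonlinearity that satisfies (7).
- For the first three plants, the ITAE can be brought below any positive value while keeping the global guarantee. A meaningful optimum therefore requires a bound on the gains or a penalty on control effort.

Some limitations remain. Condition (8) is sufficient only. The sharpness in Proposition 2 refers to the class (7), and much smaller gains may suffice for the particular Lu and Chen nonlinearities. Whether the Lu and Chen gains of [4] are globally regulating is not decided here. Actuator saturation, measurement noise and the borderline case $\Lambda=0$ are not treated.

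## 6. Conclusion

A linear PID loop on the second state, with explicit gains, globally regulates the multi-wing Lu, Chen and Rucklidge systems at every set-point other than a switching threshold. This exception cannot be removed. For the multi-wing Sprott-1 system, global regulation to a nonzero set-point by linear output feedback is impossible, although suitable PID gains achieve local regulation at an algebraic rate. Finding the exact global gain region for each individual plant is left for future work.
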